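\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}

\begin{document}
\title[Completeness of the dispersionless Toda hierarchy]{Conformal weldings, the Dirichlet problem and the completeness of the dispersionless Toda hierarchy}
\author{Claude}
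\date{Autonomous unpublished manuscript}
\keywords{conformal welding, dispersionless Toda hierarchy, tau function, Dirichlet problem, Laplacian growth, elliptic growth}

\begin{abstract}
The tau functions of conformal weldings and of Jordan domains are known to solve the dispersionless Toda hierarchy. We prove the converse: every algebraic differential equation that they satisfy follows from the hierarchy. The commuting flows and the tau function of the Dirichlet problem exist for the operator $-\Delta+q$ in any dimension $n\geq 2$. We show that if $n\geq 3$, or if $n=2$ and $q$ is real analytic and not identically zero, then this tau function satisfies no differential equation in finitely many times on any open set of domains. Among these operators, only the two dimensional Laplacian leads to equations of Hirota type. We also show that, in the times of Wiegmann and Zabrodin, the second conformal map of a curve obeys no evolution equation of finite order.
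\end{abstract}
\maketitle

\section{Introduction}

A smooth Jordan curve separating $0$ from $\infty$ carries two conformal maps. The map $f$ sends the unit disc onto the interior of the curve, and the map $g$ sends the exterior of the unit disc onto the exterior of the curve. They solve the Dirichlet problem on the two sides, and they can be recovered from the circle diffeomorphism $\gamma=g^{-1}\circ f$ by conformal welding. This paper is about the differential equations that govern these objects, and their analogues in other dimensions, when the boundary is deformed.

Mineev-Weinstein, Wiegmann and Zabrodin \cite{MiWZ, WZ} discovered that the map $g$, as a function of the harmonic moments $t_j$, solves the dispersionless Toda hierarchy of Takasaki and Takebe \cite{TT}. The second derivatives of the free energy $\F=\log\tau$ are the Taylor coefficients of the regular part of the Green function \cite{KKMWZ, Tk}. Marshakov, Wiegmann and Zabrodin \cite{MWZ} derived this structure, for either side of the curve, from the Hadamard variational formula. It was extended to nonuniform densities in \cite{Z} and to multiply connected domains in \cite{KMZ, KMWZ}. Teo \cite{Teo08} found a solution whose two Lax functions are $g^{-1}$ and $f^{-1}$, with Fourier coefficients of $\gamma$ and $1/\gamma^{-1}$ as times.

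These works exhibit equations satisfied by $\F$, and they leave two questions undecided. The first is whether all the equations have been found. The solutions above look very special, since they also obey a string equation. The second is whether the hierarchy has a counterpart in higher dimensions or for other elliptic operators. There is reason to hope for one. Richardson's conservation laws \cite{Ri} hold for Laplacian growth in every dimension and for general elliptic growth \cite{Mi, KMP}, and the flows driven by different sources still commute (see the discussion in \cite{Lu}). Some nonuniform media even have large families of exact solutions \cite{LY}.

In this paper, we answer both questions. By an equation we mean a relation between finitely many times and finitely many derivatives of $\F$ which holds on a nonempty open set of weldings or domains. The Hirota equations, the Lax equations and the associativity equations of \cite{BMRWZ} are of this kind. Identities involving infinite sums are not considered.

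For conformal weldings, the hierarchy expresses every derivative of $\F$ in terms of
\[
t_j,\hspace{1cm}\F,\hspace{1cm}\frac{\pa^{k+1}\F}{\pa t_0^k\,\pa t_j},\hspace{1.5cm}j\in\Z,\;k\geq 0.
\]
We prove in Theorem \ref{thweld} that these functions are independent. The ideal of all algebraic differential equations of Teo's tau function is therefore exactly the Toda ideal, and the string equation adds nothing to it. Theorem \ref{thplane} gives the same conclusion for the solution of Wiegmann and Zabrodin, with any density. It also shows that no evolution equation of finite order describes the other conformal map in their times. This confirms a limitation which was one of the motivations of \cite{Teo08}.

Our main result is Theorem \ref{thmain}. It concerns the operator $-\Delta+q$ on a Riemannian manifold of dimension $n$, with any density and any finite set of point sources and multipoles. If $n\geq 3$, or if $n=2$ and $q\neq 0$ on a dense set, then any finite collection of times and derivatives of $\F$ defines a submersion on an open dense set of domains. Thus there is no equation at all. In particular, three dimensional Laplacian growth has commuting flows and a tau function, but no Hirota equations. For a generic domain, even the Taylor series of $\F$ at that single domain satisfies no algebraic differential equation (Corollary \ref{corgen}).

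The proof has two steps. First, the second variation of a derivative of $\F$ is a pseudodifferential operator on the boundary, whose principal symbol contains a monomial in the normal velocities of the flows. An equation makes a combination of these operators have finite rank, and so it forces a polynomial relation between the velocities. The use of rapid oscillations to exclude finite rank in problems of domain perturbation is due to Henry \cite{He}. Second, if such a relation persists when the domain is deformed, then the kernel of the Dirichlet-to-Neumann operator is a rational function of the velocities. We show that this can happen only for the two dimensional Laplacian.

The paper is arranged as follows. Section 2 collects facts on conformal weldings and on independence of functions. Section 3 recalls the hierarchy and lists the variables that it leaves free. Section 4 treats conformal weldings. In Section 5 we define the tau function of a general Dirichlet problem and compute second variations. Section 6 contains the main theorem, and Section 7 returns to the two conformal maps of a plane curve. The Appendix works out the example of balls.

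\section{Conformal weldings and independent functions}

Let $\Diff(S^1)$ be the Fr\'echet manifold of smooth orientation preserving diffeomorphisms of the unit circle. Each $\gamma\in\Diff(S^1)$ factors as $g^{-1}\circ f$, where
\[
f(z)=az+\ldots,\hspace{1.5cm}g(z)=a^{-1}z+\ldots
\]
map the inside and the outside of $S^1$ conformally onto the two sides of a smooth Jordan curve. The maps $f$ and $g$ are smooth embeddings up to the boundary. They are unique up to a common sign, and they depend smoothly on $\gamma$ \cite{Ki, LP}. All our arguments are local, so we fix the sign and the branches of logarithms locally.

As in \cite{Teo03, Teo08}, the Grunsky coefficients $b_{l,m}=b_{m,l}$ are defined by
\begin{equation}\label{grunsky}
\begin{split}
\log\frac{a(g(z)-g(\zeta))}{z-\zeta}&=-\sum_{l,m\geq 1}b_{l,m}z^{-l}\zeta^{-m},\\
\log\frac{a(g(z)-f(\zeta))}{z}&=-\sum_{l\geq 1,\,m\geq 0}b_{l,-m}z^{-l}\zeta^{m},\\
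\log\frac{f(z)-f(\zeta)}{z-\zeta}&=-\sum_{l,m\geq 0}b_{-l,-m}z^{l}\zeta^{m}.
\end{split}
\end{equation}
For $m\geq 1$, the Faber polynomial $P_m$ is the polynomial part of $(g^{-1})^m$ at $\infty$. Likewise $Q_m$ is the part of $(f^{-1})^{-m}$ at $0$ with nonpositive powers. We have
\begin{equation}\label{faber}
\begin{split}
P_m(g(w))&=w^m+m\sum_{l\geq 1}b_{m,l}w^{-l},\\
P_m(f(w))&=mb_{m,0}+m\sum_{l\geq 1}b_{m,-l}w^{l}.
\end{split}
\end{equation}

Let $\K$ be $\R$ or $\C$, and let $\varphi_1,\ldots,\varphi_r$ be smooth $\K$-valued functions on a real Fr\'echet manifold. We refer to \cite{Ha} for calculus on such manifolds. Vector fields are allowed to be complex when $\K=\C$. The set where $d\varphi_1,\ldots,d\varphi_r$ are linearly independent over $\K$ is open. If it is dense, we call the functions \emph{generically independent}. An infinite family is called generically independent if each finite subfamily is.

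\begin{lemma}\label{lemind}
Let $\varphi=(\varphi_1,\ldots,\varphi_r)$.

I. If the $\varphi_p$ are not generically independent, then on some nonempty open set there are smooth functions $c_p$, without a common zero, such that $\sum c_p\,d\varphi_p=0$. For any vector fields $Y$ and $Y'$ we then have
\begin{equation}\label{finiterank}
\sum_p c_p\,Y'Y\varphi_p=-\sum_p (Y'c_p)(Y\varphi_p).
\end{equation}

II. Suppose that the $\varphi_p$ are generically independent, and let $\mU$ be a nonempty open set. If $\K=\R$, then $\varphi(\mU)$ has an interior point. If $\K=\C$, then no nonzero entire function vanishes on $\varphi(\mU)$.
\end{lemma}
\begin{proof}
For I, take an open set on which the differentials are everywhere dependent, and a point of this set where their rank is largest. Near this point, a fixed subset of the differentials is a basis of their span. Any other differential is a combination of these, with coefficients that are smooth by Cramer's rule. Applying $Y'$ to $\sum c_pY\varphi_p=0$ gives \eqref{finiterank}.

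The real case of II follows from the inverse function theorem on an $r$-dimensional slice. In the complex case, differentiating $\Phi\circ\varphi=0$ shows that the first partial derivatives of $\Phi$ also vanish on $\varphi(\mU)$. By induction all derivatives of $\Phi$ vanish there, so $\Phi=0$.
\end{proof}

\section{Dispersionless Toda hierarchy}

Let $\pa_j$, $j\in\Z$, be commuting vector fields, and let $t_j$ be functions with $\pa_lt_j=\delta_{lj}$. For an unordered list of indices $I=(i_1,\ldots,i_k)$, write $|I|=k$, $\pa_I=\pa_{i_1}\cdots\pa_{i_k}$ and $\F_I=\pa_I\F$. A function $\F$ is the free energy of a solution of the dispersionless Toda hierarchy if
\begin{equation}\label{hessian}
\F_{lm}=\begin{cases}-|lm|\,b_{l,m},\hspace{1cm}&l\neq 0,\;m\neq 0,\\
|l|\,b_{l,0},&l\neq 0,\;m=0,\\
-2b_{0,0},&l=m=0,\end{cases}
\end{equation}
for some pair of formal series $(f,g)$ normalized as above. The Lax functions are then $g^{-1}$ and $f^{-1}$ \cite{Teo03}.

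Setting $\zeta=0$ in the last two lines of \eqref{grunsky} shows that $a^2=e^{\F_{00}}$, and that the coefficients of $ag$ and $f/a$ are polynomials in the $\F_{0j}$, $j\neq 0$. Substituting these back into \eqref{grunsky}, we see that \eqref{hessian} is equivalent to the Hirota equations
\begin{equation}\label{hirota}
\F_{lm}=H_{lm},\hspace{1cm}l\neq 0,\;m\neq 0,
\end{equation}
where $H_{lm}$ is a universal polynomial in $e^{\F_{00}}$ and finitely many $\F_{0j}$. The simplest one is the Toda equation $\F_{1,-1}=-e^{\F_{00}}$.

Let $\mathcal{R}$ be the ring of complex polynomials in the symbols $t_j$, $\F_I$ and $e^{\pm\F_{00}/2}$, with the natural derivations $\pa_j$. It contains the coefficients of $f$, of $g$ and of their inverses. The \emph{Toda ideal} is the ideal of $\mathcal{R}$ generated by all $\pa_I(\F_{lm}-H_{lm})$. We call
\begin{equation}\label{free}
t_j,\hspace{1cm}\F,\hspace{1cm}\pa_0^k\F_j,\hspace{1.5cm}j\in\Z,\;k\geq 0,
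\end{equation}
the \emph{free variables}.

\begin{proposition}\label{propideal}
Suppose that the free variables of a solution are generically independent over $\C$. Then an element of $\mathcal{R}$ vanishes on a nonempty open set if and only if it belongs to the Toda ideal.
\end{proposition}
\begin{proof}
If $\F_I$ is not free, then $I=(J,l,m)$ with $l,m\neq 0$, and $\F_I$ is congruent to $\pa_JH_{lm}$. Every derivative occurring in $\pa_JH_{lm}$ has fewer nonzero indices than $I$. By induction, each element of $\mathcal{R}$ is congruent to a polynomial $\Phi$ in $e^{\pm\F_{00}/2}$ and finitely many free variables. If the element vanishes on an open set, then $\Phi$ is zero as an entire function of the free variables, by Lemma \ref{lemind}. Since $x$ and $e^{x/2}$ are algebraically independent, $\Phi$ is the zero polynomial. The converse is \eqref{hirota}.
\end{proof}

\section{The equations of the conformal welding problem}

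\subsection{The variables $t_j$ and the tau function}
Teo \cite{Teo08} defines the times by the Fourier expansions
\begin{align*}
\gamma(w)&=-\sum_{j\geq 1}jt_{-j}w^{1-j}+t_0w-\sum_{j\geq 1}v_{-j}w^{j+1},\\
\frac{1}{\gamma^{-1}(w)}&=\sum_{j\geq 1}jt_jw^{j-1}+\frac{t_0}{w}+\sum_{j\geq 1}v_jw^{-j-1}.
\end{align*}
The derivatives with respect to the times are complex vector fields on $\Diff(S^1)$. A complex tangent vector $Y$ is determined by $Y\gamma$, which can be any smooth complex function on $S^1$. We put
\begin{equation}\label{fields}
\pa_j\gamma=w^2(P_j\circ f)',\hspace{0.7cm}\pa_0\gamma=w^2\frac{f'}{f},\hspace{0.7cm}\pa_{-j}\gamma=w^2(Q_j\circ f)',\hspace{0.7cm}j\geq 1.
\end{equation}

Let us check that these are the derivatives used in \cite{Teo08}. Differentiating $\gamma^{-1}\circ\gamma=\mathrm{id}$ shows that the form $\alpha=w^{-2}(Y\gamma)\,dw$ is the pullback by $\gamma$ of $Y(1/\gamma^{-1})\,dw$. Therefore
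\begin{align*}
\alpha&=d\Bigl(\sum_{j\geq 1}(Yt_{-j})w^{-j}+(Yt_0)\log w-\sum_{j\geq 1}\frac{Yv_{-j}}{j}w^j\Bigr)\\
&=d\Bigl(\sum_{j\geq 1}(Yt_j)\gamma(w)^{j}+(Yt_0)\log\gamma(w)-\sum_{j\geq 1}\frac{Yv_j}{j}\gamma(w)^{-j}\Bigr).
\end{align*}
For the fields \eqref{fields}, $\alpha$ is the pullback of $dP_j$, $dz/z$ or $dQ_j$ by $f=g\circ\gamma$. Comparing coefficients gives $\pa_lt_j=\delta_{lj}$. If $Yt_j=0$ for all $j$, the two primitives above glue, after adding a constant, to a holomorphic function on the sphere. Hence $\alpha=0$ and $Y=0$. So the $\pa_j$ are the only fields dual to the times, and they commute.

The result we need from \cite[Section 4]{Teo08} is that there is a locally defined smooth function $\F=\log\tau$, given there by an explicit contour integral, which satisfies \eqref{hessian} with the welding maps $(f,g)$. We use this result only for smooth diffeomorphisms.

\subsection{The variations of the Faber polynomials}

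\begin{lemma}\label{lemfaber}
Fix $\gamma$ and $I=(i_1,\ldots,i_k)$, $k\geq 0$. As $m\to\infty$,
\[
m^{-k}\,\pa_I(P_m\circ f)=\gamma^m\prod_{p=1}^k\frac{\pa_{i_p}\gamma}{\gamma}+o(1)
\]
uniformly on $S^1$. Here $\gamma^m$ is the pointwise power.
\end{lemma}
\begin{proof}
By \eqref{faber} and \eqref{grunsky}, we have $P_m\circ f=P_m\circ g\circ\gamma=\gamma^m+r_m$ on $S^1$, where $-r_m(w)/m$ is the coefficient of $\zeta^{-m}$ in
\[
\log\frac{a\bigl(g(\gamma(w))-g(\zeta)\bigr)}{\gamma(w)-\zeta}.
\]
This function is smooth on $S^1\times S^1$ and depends smoothly on $\gamma$. Its derivative $\pa_I$ is again smooth, so $\pa_Ir_m\to 0$ uniformly. On the other hand, $\pa_I(\gamma^m)/\gamma^m$ is a polynomial in $m$ of degree at most $k$, and its coefficient of $m^k$ is the product in the statement.
\end{proof}

\begin{proposition}\label{propweld}
The free variables \eqref{free} are generically independent over $\C$ on $\Diff(S^1)$.
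\end{proposition}
\begin{proof}
Otherwise Lemma \ref{lemind} gives a relation
\[
\sum_j e_j\,dt_j+\sum_I c_I\,d\F_I=0
\]
on an open set, involving finitely many free variables. Fix $\gamma$ in this set. The $dt_j$ are independent, so some $c_I$ is nonzero at $\gamma$. Let $k$ be the largest length of such an $I$, and put
\[
u_m=\sum_I c_I\,\pa_I(P_m\circ f),\hspace{1cm}m\geq 1.
\]
These functions are holomorphic in the unit disc and smooth on its closure. By \eqref{faber} and \eqref{hessian}, the coefficient of $w^l$ in $u_m$ is
\[
-\frac{1}{l}\sum_Ic_I\,\pa_m\pa_{-l}\F_I,\hspace{1cm}l\geq 1.
\]
Now use \eqref{finiterank} with $Y=\pa_{-l}$ and $Y'=\pa_m$. The times do not contribute to its left side. It follows that these sequences in $l$ are combinations of finitely many sequences which do not depend on $m$. Hence all the $u_m$ lie in one finite dimensional subspace of $L^2(S^1)$.

By Lemma \ref{lemfaber}, $m^{-k}u_m=\gamma^m\beta+o(1)$, where
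\[
\beta=\sum_{|I|=k}c_I\prod_{i\in I}\frac{\pa_i\gamma}{\gamma}.
\]
The sequence $\gamma^m\beta$ tends weakly to zero by the Riemann--Lebesgue lemma. In a finite dimensional space, weak convergence implies convergence in norm. Since $|\gamma|=1$, we obtain $\beta=0$.

If $k=0$, then $\beta$ is a nonzero constant. If $k\geq 1$, only lists of the form $I=(0,\ldots,0,j)$ occur. Thus $\gamma^k\beta$ is the product of $(\pa_0\gamma)^{k-1}$ and a nontrivial combination of the $\pa_j\gamma$. The function $\pa_0\gamma$ has no zeros, and the $\pa_j\gamma$ are linearly independent. In both cases we have a contradiction.
\end{proof}

Together with Proposition \ref{propideal}, this proves the following.

\begin{theorem}\label{thweld}
An element of $\mathcal{R}$ vanishes for the tau function of conformal weldings on a nonempty open subset of $\Diff(S^1)$ if and only if it belongs to the Toda ideal. In particular, such an equation holds for every solution of the dispersionless Toda hierarchy.
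\end{theorem}

\section{The Dirichlet problem and its tau function}

Let $M$ be a connected Riemannian manifold of dimension $n\geq 2$, and let $L=-\Delta+q$ with $q$ real and smooth. Fix a nonempty finite set $Z\subset M$ and a smooth positive density $\rho$ on $M\setminus Z$. Fix also a symmetric fundamental solution $E$ of $L$, and a relatively compact open set $M_0\supset Z$ with $\ov{M_0}\neq M$. For the Laplacian in $\R^n$, $E$ is the Newton or logarithmic kernel. In general our statements are local in the space of domains, so one can replace $M$ by a slightly enlarged domain and take its Green function for $E$.

Let $\fD$ be the set of connected open sets $\Omega$ with smooth boundary such that $Z\subset\Omega$, $\ov{\Omega}\subset M_0$, and $0$ is not a Dirichlet eigenvalue of $L$ in $\Omega$. It is a Fr\'echet manifold, with charts given by normal graphs. A tangent vector is an outward normal velocity $V\in C^\infty(\pa\Omega)$. We write $\nu$ for the outward normal, $\kappa=\Div\nu$ for the mean curvature, $G$ for the Green function, and $\oint$ for the integral over $\pa\Omega$ with respect to the area $dS$.

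Exterior problems are included. The Kelvin transform turns the exterior problem for the Laplacian in $\R^n$ with uniform density into the case $Z=\{0\}$, $\rho=|x|^{-n-2}$.

We use the following standard facts; see \cite[Chapter 7]{Ta} and \cite{LU}. The Dirichlet-to-Neumann operator $\Lambda$ is a symmetric classical pseudodifferential operator on $\pa\Omega$ with principal symbol $|\xi|$. The single layer operator $S$, whose kernel is $E$, is a classical operator with principal symbol $1/(2|\xi|)$. Their construction is smooth in parameters. That is, along any smooth finite dimensional family of domains, with the boundaries identified, they are smooth families of classical operators of orders $1$ and $-1$. We say that an operator with this property \emph{depends smoothly on $\Omega$}.

\subsection{The flows and the variables $t_i$}
A \emph{source} is a real distribution supported on $Z$. It is \emph{trivial} if it equals $L\mu'$ for a source $\mu'$. For a source $\mu$, let $w_\mu$ solve $Lw_\mu=\mu$ in $\Omega$ with zero boundary values, and put $\sigma_\mu=-\pa_\nu w_\mu$. Green's formula gives
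\begin{equation}\label{sweep}
\oint\sigma_\mu h=\langle\mu,h\rangle\hspace{1cm}\text{if }h\in C^\infty(\ov{\Omega}),\;Lh=0.
\end{equation}

\begin{lemma}\label{lemuc}
I. If $\sigma_\mu$ vanishes on a nonempty open part of $\pa\Omega$, then $\mu$ is trivial.

II. The functions $\sigma_\mu$ are dense in $C^\infty(\pa\Omega)$.
\end{lemma}
\begin{proof}
In case I, $w_\mu$ has zero Cauchy data on a piece of the boundary. By unique continuation it vanishes on the connected set $\Omega\setminus Z$, so it is itself a source.

For II, let a distribution on $\pa\Omega$ annihilate all $\sigma_\mu$, and let $u$ be the solution of $Lu=0$ with this boundary value. Then $\langle\mu,u\rangle=0$ for all sources, so $u$ vanishes to infinite order on $Z$. By the strong unique continuation theorem \cite{Ar}, $u=0$. Hence the distribution is zero.
\end{proof}

Let the points of the boundary move along the normals with velocity $V$, and denote derivatives by a dot. The function $\dot w_\mu$ solves $L\dot w_\mu=0$ with boundary values $V\sigma_\mu$. This is the Hadamard formula. Since $\pa_\nu^2w_\mu=\kappa\sigma_\mu$ on the boundary, it gives
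\begin{equation}\label{varsigma}
\dot\sigma_\mu=-\Lambda(V\sigma_\mu)-\kappa V\sigma_\mu,\hspace{1.5cm}(dS)^{\displaystyle\cdot}=\kappa V\,dS.
\end{equation}

The growth driven by $\mu$ is the vector field $X_\mu$ on $\fD$ with $V=\sigma_\mu/\rho$. If $Lh=0$ near $\ov{\Omega}$, let the moment $m_h$ be the integral of $\rho h$ over $\Omega$, with a fixed small neighborhood of $Z$ removed. By \eqref{sweep},
\begin{equation}\label{richardson}
dm_h(V)=\oint\rho hV,\hspace{1.5cm}X_\mu m_h=\langle\mu,h\rangle.
\end{equation}
These are the conservation laws of \cite{Ri, Mi, KMP}.

They imply that the fields $X_\mu$ commute. Indeed, the velocity $V$ of a commutator annihilates every moment. Taking $h=E(\cdot,y)$ shows that the single layer potential of $\rho V$ vanishes outside $\ov{\Omega}$. It then vanishes on $\pa\Omega$, and hence in $\Omega$. The jump relation gives $V=0$.

From now on $\mu_1,\ldots,\mu_N$ are sources which are linearly independent modulo trivial sources. We write $\sigma_i=\sigma_{\mu_i}$ and $\pa_i=X_{\mu_i}$. If a source $\mu$ annihilates all $E(\cdot,y)$ with $y\notin\ov{M_0}$, then $E\mu=0$ on $M\setminus Z$ by unique continuation, and $\mu$ is trivial. So there are solutions $h_i$ of $Lh=0$ on $M_0$ with $\langle\mu_j,h_i\rangle=\delta_{ij}$. We fix any such solutions and define the times by $t_i=m_{h_i}$. Then $\pa_jt_i=\delta_{ij}$.

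\subsection{Tau function}
As in the plane \cite{KKMWZ, MWZ}, the free energy is an electrostatic energy:
\[
\F(\Omega)=-\frac12\int_{M_0\setminus\Omega}\int_{M_0\setminus\Omega}E(x,y)\rho(x)\rho(y)\,dx\,dy.
\]
By \eqref{sweep}, the single layer potential of $\sigma_\mu$ equals $E\mu$ outside $\Omega$. Hence $X_\mu\F=\int_{M_0\setminus\Omega}\rho\,E\mu$. Differentiating again and applying \eqref{sweep} to $w_\mu-E\mu$, we get
\begin{equation}\label{green}
X_\lambda X_\mu\F=-\oint\sigma_\lambda\,S\sigma_\mu=\langle\lambda\otimes\mu,\,G-E\rangle.
\end{equation}
The second derivatives of $\F$ are thus the Taylor coefficients of the regular part of the Green function. The Hadamard formula reads
\begin{equation}\label{hadamard}
d\F_{ij}(V)=\oint\sigma_i\sigma_jV.
\end{equation}
The derivatives $\F_I=\pa_I\F$ are defined at every smooth domain. When the flows can be integrated, they are the ordinary partial derivatives with respect to the times.

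\subsection{The second variations}
We say that a smooth function $\varphi$ on $\fD$ has \emph{order} $k$ and \emph{symbol} $\beta$ if
\[
X_\lambda X_\mu\varphi=\oint\sigma_\lambda\,B\sigma_\mu\hspace{1cm}\text{for all sources }\lambda,\mu,
\]
where $B$ is a classical operator of order $k$ which depends smoothly on $\Omega$ and has principal symbol $(-2|\xi|)^k\beta(x)$. Here $\beta$ is a function on $\pa\Omega$. By \eqref{green}, $\F$ has order $-1$ and symbol $1$.

\begin{lemma}\label{lemorder}
If $\varphi$ has order $k$ and symbol $\beta$, then $\pa_i\varphi$ has order $k+1$ and symbol $\beta\sigma_i/\rho$. In particular, $\F_I$ has order $|I|-1$ and symbol $\sigma^I/\rho^{|I|}$, where $\sigma^I=\prod_{i\in I}\sigma_i$.
\end{lemma}
\begin{proof}
Since the fields commute, $X_\lambda X_\mu\pa_i\varphi$ is the derivative of $\oint\sigma_\lambda B\sigma_\mu$ in the direction $v=\sigma_i/\rho$. By \eqref{varsigma} and the symmetry of $\Lambda$, it equals $\oint\sigma_\lambda B'\sigma_\mu$ with
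\[
B'=\dot B-v\Lambda B-B\Lambda v-B\kappa v,
\]
where functions act by multiplication. This operator again depends smoothly on $\Omega$. The first and last terms have order $k$. The two middle terms have order $k+1$, and their principal symbols add up to $(-2|\xi|)^{k+1}v\beta$.
\end{proof}

\begin{proposition}\label{propsymbol}
Let $\varphi_1,\ldots,\varphi_r$ have orders $k_p$ and symbols $\beta_p$. Suppose that, for a dense set of domains, the symbols $\beta_p$ with $k_p=k$ are linearly independent for each $k$. Then $t_1,\ldots,t_N,\varphi_1,\ldots,\varphi_r$ are generically independent. The same holds on any open subset of $\fD$.
\end{proposition}
\begin{proof}
Otherwise Lemma \ref{lemind} gives a relation $\sum e_i\,dt_i+\sum c_p\,d\varphi_p=0$ on an open set. Choose in this set a domain $\Omega$ at which the hypothesis on the symbols holds. Some $c_p$ is nonzero at $\Omega$, since the $dt_i$ are independent. Let $k$ be the largest $k_p$ with $c_p\neq 0$, and put
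\[
B=\sum_p c_pB_p,\hspace{1.5cm}\beta=\sum_{k_p=k}c_p\beta_p\neq 0.
\]
We have $X_\lambda X_\mu t_i=0$ by \eqref{richardson}. So \eqref{finiterank} shows that the bilinear form $\oint\sigma_\lambda B\sigma_\mu$ has finite rank. By Lemma \ref{lemuc}, the operator $B$ has finite rank.

Let $\chi$ be a cutoff function supported in a chart of $\pa\Omega$, with $\chi\beta\neq 0$, and let $\psi$ be the first coordinate. As $s\to+\infty$,
\[
s^{-k}B(\chi e^{is\psi})=(-2|d\psi|)^k\beta\chi e^{is\psi}+o(1)\hspace{1cm}\text{in }L^2(\pa\Omega).
\]
These functions tend to zero weakly but not in norm. This is impossible in the finite dimensional range of $B$.
\end{proof}

\section{Higher dimensions and other elliptic operators}

By the last proposition, we have to decide whether the vector function $\sigma=(\sigma_1,\ldots,\sigma_N)$ satisfies a homogeneous polynomial equation on $\pa\Omega$. The coefficients of such an equation may depend on the domain.

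\subsection{The kernel of the Dirichlet-to-Neumann operator}
For distinct $x,y\in\pa\Omega$, put $K(x,y)=\pa_{\nu_x}\pa_{\nu_y}G(x,y)$. Then $-K$ is the kernel of $\Lambda$ off the diagonal. Since $\Lambda$ has principal symbol $|\xi|$,
\begin{equation}\label{Kn}
K(x,y)\dist(x,y)^n\to c_n>0\hspace{1cm}\text{as }\dist(x,y)\to 0.
\end{equation}
When $n=2$ we need one more term. Let $s$ be the signed arc length from $y$ to $x$. For $q=0$, the operator $\Lambda$ differs from $\sqrt{-\pa_s^2}$ by a smoothing operator. The potential adds an operator of order $-1$ with principal symbol $q/(2|\xi|)$, the next term in the expansion of $\sqrt{\xi^2+q}$. Taking Fourier transforms,
\begin{equation}\label{Ktwo}
K(x,y)=\frac{1}{\pi s^2}+\frac{q(y)}{2\pi}\log|s|+O(1),\hspace{1cm}s\to 0.
\end{equation}
Finally, if $V$ vanishes near $x$ and $y$, we can take normal derivatives at these points in the Hadamard formula for $G$. This gives
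\begin{equation}\label{varK}
\dot K(x,y)=\oint K(x,z)K(z,y)V(z)\,dS(z).
\end{equation}

\begin{lemma}\label{lemrational}
Let $k\geq 1$. Suppose that $P=P_\Omega$ is a homogeneous polynomial of degree $k$, depending smoothly on $\Omega$ in an open set $\mU$, such that $P(\sigma)=0$ on $\pa\Omega$. Put
\[
D(x,y)=\sum_{i=1}^N P_{,i}(\sigma(x))\,\sigma_i(y),
\]
where $P_{,i}$ is the $i$-th partial derivative of $P$. Then for each $\Omega\in\mU$ and $y\in\pa\Omega$ there is a homogeneous polynomial $R_y$ of degree $k$ such that
\begin{equation}\label{rational}
K(x,y)D(x,y)=R_y(\sigma(x)),\hspace{1cm}x\in\pa\Omega\setminus\{y\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $W$ be a small closed neighborhood of $y$, and let $V$ be supported in $W$. Differentiate $P(\sigma(x))=0$ at a point $x\notin W$. By \eqref{varsigma},
\[
\oint K(x,z)D(x,z)V(z)\,dS(z)=-\dot P(\sigma(x)).
\]
The right side lies in a fixed finite dimensional space of functions on $\pa\Omega\setminus W$. Letting $V$ tend to the delta function at $y$, we obtain \eqref{rational} for $x\notin W$. The polynomials $R_y$ with this property form a nonempty affine space, which decreases as $W$ shrinks. These spaces have finite dimension, so they have a common element.
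\end{proof}

The next lemma is where the dimension enters. For the Laplacian in the unit disc, the products below satisfy partial fraction identities.

\begin{lemma}\label{lemproducts}
Let $n\geq 3$, $m\geq 1$, and let $U\subset\pa\Omega$ be open and nonempty. There is a nonempty open set of configurations of distinct points $x_1,\ldots,x_m,y_1,\ldots,y_m$ in $U$ for which the $m^2$ functions $K(x_a,\cdot)K(\cdot,y_b)$ are linearly independent on the complement of these points.
\end{lemma}
\begin{proof}
First take any distinct points $x_a,y_b$ in $\C$, and suppose that
\[
\sum_{a,b}c_{ab}|z-x_a|^{-n}|z-y_b|^{-n}=0
\]
identically in $z$. Fix $a$, and translate so that $x_a=0$. Near the origin,
\[
\Bigl(\sum_bc_{ab}|z-y_b|^{-n}\Bigr)^2=z^n\bar z^n\,\phi(z,\bar z),
\]
where $\phi$ is real analytic. Regard $z$ and $\bar z$ as independent variables in the power series, and set $z=0$. We get
\[
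\sum_bc_{ab}|y_b|^{-n}\bigl(1-\bar z/\bar y_b\bigr)^{-n/2}=0.
\]
The coefficients of the powers of $\bar z$ form a Vandermonde system, so $c_{ab}=0$ for all $b$. Thus these $m^2$ functions are independent, and there are $m^2$ further points $z_l$ at which their matrix of values is invertible.

Since $n-1\geq 2$, we can regard $\C$ as a plane in the tangent space of $\pa\Omega$ at a point of $U$. Use normal coordinates and the points $\vep x_a$, $\vep y_b$, $\vep z_l$. By \eqref{Kn}, the matrix
\[
c_n^{-2}\vep^{2n}K(\vep x_a,\vep z_l)K(\vep z_l,\vep y_b)
\]
tends to the above matrix as $\vep\to 0$. It is therefore invertible for small $\vep$, and it stays invertible when the points are moved slightly.
\end{proof}

\subsection{Independence of the velocities}

\begin{proposition}\label{propmon}
Assume that $n\geq 3$, or that $n=2$ and $\{q\neq 0\}$ is dense in $M$. For each $k\geq 0$, the monomials $\sigma^I$ with $|I|=k$ are linearly independent on $\pa\Omega$ for an open dense set of domains.
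\end{proposition}
\begin{proof}
The set in question is open, since it is defined by the invertibility of a Gram matrix. We prove density by induction on $k$, the case $k=0$ being trivial.

If density fails for $k$, there is an open set $\mU$ on which the monomials of degree $k-1$ are independent and those of degree $k$ are dependent. Shrink $\mU$ so that the Gram matrix in degree $k$ has constant rank. A smooth nonvanishing local section of its kernel gives nonzero polynomials $P_\Omega$ as in Lemma \ref{lemrational}. The set
\[
U=\{x\in\pa\Omega\;:\;P_{,i}(\sigma(x))\neq 0\text{ for some }i\}
\]
is open. It is nonempty because the monomials of degree $k-1$ are independent. By Lemma \ref{lemuc}, for each $x\in U$ the function $D(x,\cdot)$ is nonzero on a dense open subset of $\pa\Omega$.

\emph{The case $n\geq 3$.} Fix $\Omega\in\mU$ and an integer
\[
m>C:=N+\binom{N+k-1}{k}+\binom{N+k-2}{k-1}.
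\]
Choose $x_a,y_b\in U$ as in Lemma \ref{lemproducts}. Moving the $y_b$ slightly, we can assume that $D(x_a,y_b)\neq 0$ for all $a,b$. By the lemma and \eqref{varK}, there are $m^2$ velocities $V_l$, vanishing near these points, along which the variations of the matrix $(K(x_a,y_b))$ are linearly independent. Let $\Omega_s$, $s\in\R^{m^2}$, be bounded by the normal graph of $\sum s_lV_l$. By the inverse function theorem, the matrices $(K(x_a,y_b))$ of the domains $\Omega_s$ with small $s$ fill an open subset of $\R^{m^2}$.

For small $s$ we still have $\Omega_s\in\mU$ and $D(x_a,y_b)\neq 0$. By \eqref{rational}, each of these matrices has the form
\[
\left(\frac{R_b(\eta_a)}{D_b(\eta_a)}\right)_{1\leq a,b\leq m},
\]
where $\eta_a=\sigma(x_a)\in\R^N$, and $R_b$, $D_b$ are homogeneous polynomials of degrees $k$ and $k-1$. The matrices of this form are the image of a smooth map from an open subset of $\R^{Cm}$. Since $Cm<m^2$, they form a set of measure zero. This is a contradiction.

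\emph{The case $n=2$.} The condition $x\in U$ persists when $x$ and $\Omega$ are moved slightly. Since $\{q\neq 0\}$ is dense, we can choose $\Omega\in\mU$ and an open arc $J\subset U$ on which $q$ has no zeros. Put $A_i=P_{,i}(\sigma)$. Shrink $J$ so that the dimension $r\geq 1$ of the span of the $A_i|_J$ is as small as possible. After renumbering, $A_1,\ldots,A_r$ is a basis of this span on every subarc. The Wronskian of these functions is not identically zero, because otherwise they would be dependent on some subarc.

For $x\in J$ we have $D(x,y)=\sum_{i\leq r}A_i(x)\tilde\sigma_i(y)$, where $\tilde\sigma_i-\sigma_i$ is a combination of $\sigma_{r+1},\ldots,\sigma_N$. By Lemma \ref{lemuc}, there is a point $y\in J$ at which both $\tilde\sigma_1$ and the Wronskian are nonzero. Then $D(\cdot,y)$ vanishes at $y$ to at most a finite order. By \eqref{rational},
\[
K(x,y)-\frac{1}{\pi s^2}=\frac{\phi(s)}{s^e}
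\]
near $s=0$, with $\phi$ smooth and $e$ an integer. Such a function is either bounded or grows at least like $1/|s|$. By \eqref{Ktwo} it grows logarithmically, since $q(y)\neq 0$. This is again a contradiction.
\end{proof}

In the remaining case there are relations for every topological type. For plane domains they are written out in \cite{MWZ, KMZ}. The following count proves their existence on any surface.

\begin{proposition}\label{propconverse}
Let $n=2$ and $q=0$. For each topological type there are sources $\mu_1,\ldots,\mu_N$ for which the differentials $d\F_{ij}$, $i\leq j$, are dependent at every domain of that type.
\end{proposition}
\begin{proof}
Take the $N=2r+1$ independent multipoles of order at most $r$ at a point of $Z$. The $(1,0)$ part of $dw_{\mu_i}$ is a meromorphic differential, equal to $\pm\frac{\sqrt{-1}}{2}\sigma_i\,ds$ along the boundary. It extends by reflection to the Schottky double, with two poles of order at most $r+1$. So each $\sigma_i\sigma_j\,ds^2$ is the restriction of a quadratic differential with two poles of order at most $2r+2$. By the Riemann--Roch theorem, these span a space of dimension $O(r)$. There are $(r+1)(2r+1)$ of them, and the claim follows from \eqref{hadamard} for large $r$.
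\end{proof}

Combining Lemma \ref{lemorder} with Propositions \ref{propsymbol}, \ref{propmon} and \ref{propconverse}, we arrive at the main result.

\begin{theorem}\label{thmain}
Assume that $n\geq 3$, or that $n=2$ and $\{q\neq 0\}$ is dense in $M$. Then for any density $\rho$, any independent sources $\mu_1,\ldots,\mu_N$ and any $k$, the map
\[
\Omega\longmapsto\bigl(t_1,\ldots,t_N,\,(\F_I)_{|I|\leq k}\bigr)
\]
is a submersion on an open dense subset of $\fD$. Consequently, if an equation $\Phi(t_i,\F_I)=0$ holds on a nonempty open set of domains, then $\Phi$ vanishes on a nonempty open set of its arguments.

If $q$ is real analytic, the times and the derivatives of $\F$ fail to be generically independent, for some choice of sources, if and only if $n=2$ and $q=0$.
\end{theorem}

For second derivatives the theorem does not refer to any choice of times. By \eqref{green}, it says that finitely many Taylor coefficients of the regular part of the Green function of a generic domain can be varied freely, subject only to symmetry and to the equation $L(G-E)=0$. For the exterior problem in $\R^n$, $n\geq 3$, these coefficients are the capacity and the multipole polarizabilities of a conductor.

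One could still hope for an equation whose coefficients depend on the initial domain. This is also excluded.

\begin{corollary}\label{corgen}
Under the assumptions of the first part of Theorem \ref{thmain}, there is a residual set of domains at which the Taylor series of $\F$ in $t_1,\ldots,t_N$ satisfies no nontrivial algebraic differential equation with coefficients in $\C[t_1,\ldots,t_N]$.
\end{corollary}
\begin{proof}
By the theorem, a nonzero polynomial in the $\F_I$ vanishes on a nowhere dense set. Hence the numbers $\F_I(\Omega)$ are algebraically independent over $\mathbb{Q}$ for a residual set of $\Omega$. Take such a domain as the origin of the times, and suppose that a differential polynomial $\Phi$ annihilates the Taylor series.

The complex coefficients of $\Phi$ have finite transcendence degree over $\mathbb{Q}(\F_I:|I|<k)$, and this degree is constant for large $k$. For such $k$, the $\F_I$ with $|I|\geq k$ are algebraically independent over the field generated by the other $\F_I$ and the coefficients of $\Phi$. They can therefore be replaced by arbitrary numbers. So $\Phi$ annihilates every polynomial with the given terms of degree less than $k$. At any point $t\neq 0$ such polynomials have arbitrary finite jets, and thus $\Phi=0$.
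\end{proof}

\begin{remark}
Elliptic growth in a medium of permeability $\lambda>0$ in $\R^n$ is governed by $\Div(\lambda\nabla p)=0$ away from the sources, with $V=-\lambda\pa_\nu p$. The substitution $u=\sqrt{\lambda}\,p$ of \cite{KMP} brings it to our form, with
\[
q=\frac{\Delta\sqrt{\lambda}}{\sqrt{\lambda}},\hspace{1.5cm}\rho=\frac{1}{\sqrt{\lambda}}.
\]
For analytic $\lambda$, relations therefore exist exactly when $n=2$ and $\sqrt{\lambda}$ is harmonic. This does not conflict with the exact solutions of \cite{LY}, which concern special domains.

Axially symmetric growth of solid tori in $\R^d$, $d\geq 3$, is the case $\lambda=y^{d-2}$ in a half plane. Here $q=(d-2)(d-4)/(4y^2)$, so there are relations only for $d=4$. This is the dimension of the explicit quadrature domains in \cite{EL}.
\end{remark}

\section{The two conformal maps of a plane curve}

Now let $M=\C$, $q=0$ and $Z=\{0\}$, and consider Jordan domains. Let $\mu_0$ be the delta function. For $j\geq 1$, let $\mu_j$ and $\mu_{-j}$ be the multipoles dual to $\operatorname{Re}z^j$ and $\operatorname{Im}z^j$. The times are the real harmonic moments with density $\rho$. After a constant rescaling of $\F$ and $t_0$, and a passage to complex combinations of each pair $t_{\pm j}$, the function $\F$ solves \eqref{hirota} \cite{MWZ, Z}. The exterior problem of \cite{WZ} corresponds to $\rho=|z|^{-4}$.

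The $\F_{0j}$ determine the conformal map $f$ onto $\Omega$. Let $g$ be the conformal map onto the complementary domain $\Omega^-$, with $g(\infty)=\infty$. Up to a rotation, it is determined by the coefficients $\Psi_l$ in
\[
\frac{1}{2\pi}\log\Bigl|\frac{g^{-1}(z)}{z}\Bigr|=\Psi_0+\sum_{l\geq 1}\bigl(\Psi_l\operatorname{Re}z^{-l}+\Psi_{-l}\operatorname{Im}z^{-l}\bigr).
\]
The left side is the regular part of the Green function of $\Omega^-$ with pole at $\infty$. Let $\sigma_l^-$ be the boundary densities of the corresponding multipoles at $\infty$, and let $\Lambda^-$ be the Dirichlet-to-Neumann operator of $\Omega^-$.

\begin{lemma}\label{lempsi}
The function $\Psi_l$ has order $1$ and symbol $\sigma_0^-\sigma_l^-/\rho^2$.
\end{lemma}
\begin{proof}
The domain $\Omega^-$ moves with normal velocity $-V$. The analogues of \eqref{hadamard} and \eqref{varsigma} are
\[
X_\mu\Psi_l=-\oint\frac{\sigma_0^-\sigma_l^-\sigma_\mu}{\rho},\hspace{1.5cm}\dot\sigma_l^-=\Lambda^-(V\sigma_l^-)-\kappa V\sigma_l^-.
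\]
Differentiate the first formula with $V=\sigma_\lambda/\rho$. The terms containing $\Lambda^-$ give the operator
\[
-\rho^{-1}\bigl(\sigma_0^-\Lambda^-\sigma_l^-+\sigma_l^-\Lambda^-\sigma_0^-\bigr)\rho^{-1},
\]
which has the required principal symbol. By symmetry, the term containing $\Lambda$ equals $\oint\rho^{-1}\sigma_\lambda\sigma_\mu\,\Lambda(\sigma_0^-\sigma_l^-/\rho)$. This term and the remaining ones contribute multiplication operators.
\end{proof}

Write a point of the curve as $f(e^{i\theta})=g(e^{i\vartheta})$, so that $\theta\mapsto\vartheta(\theta)$ is the welding diffeomorphism.

\begin{lemma}\label{lemtrig}
For each $d$, the functions
\begin{equation}\label{trig}
e^{ij\theta},\hspace{1cm}\vartheta'(\theta)^2e^{ij\theta+il\vartheta(\theta)},\hspace{1.5cm}|j|,|l|\leq d,
\end{equation}
are linearly independent for a dense set of Jordan domains.
\end{lemma}
\begin{proof}
Let $r$ be the number of these functions. They are independent when $\theta$, $\vartheta$ and $\vartheta'$ are regarded as three free variables. The determinant of their values at $r$ triples $(\theta_p,\vartheta_p,\vartheta'_p)$ is therefore a nonzero real analytic function of the triples, and it is nonzero on a dense set. Hence an arbitrarily small smooth perturbation of a given diffeomorphism has $r$ points whose $1$-jets make the determinant nonzero. By the continuity of conformal welding, the perturbed diffeomorphism comes from a nearby domain.
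\end{proof}

\begin{theorem}\label{thplane}
For any density $\rho$, the functions
\[
t_j,\hspace{0.7cm}\F,\hspace{0.7cm}\pa_0^k\F_j,\hspace{0.7cm}\Psi_l,\hspace{0.7cm}\pa_0^k\pa_j\Psi_l,\hspace{1.2cm}j,l\in\Z,\;k\geq 0,
\]
are generically independent on the space of Jordan domains. Consequently:

I. The algebraic differential equations satisfied by the tau function of Wiegmann and Zabrodin on a nonempty open set of domains are exactly the elements of the Toda ideal.

II. For $j\neq 0$, there is no nonempty open set on which $\pa_j\Psi_l$ is a function of finitely many of the variables $t_m$, $\pa_0^k\F_{0m}$ and $\pa_0^k\Psi_m$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lemorder} and \ref{lempsi}, the only function of order $-1$ in the list is $\F$. The symbols of order $k\geq 0$ are $\rho^{-k-1}$ times
\[
\sigma_0^k\sigma_j,\hspace{1cm}\sigma_0^-\sigma_l^-\;\;(\text{if }k=1),\hspace{1cm}\sigma_0^{k-2}\sigma_j\sigma_0^-\sigma_l^-\;\;(\text{if }k\geq 2).
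\]
Apply \eqref{sweep} to the powers of $f^{-1}$ and their conjugates. This shows that $\sigma_j\,ds=T_j(\theta)\,d\theta$, where $T_j$ is a trigonometric polynomial of degree at most $|j|$, and $T_0=1/(2\pi)$. The $T_j$ are linearly independent by Lemma \ref{lemuc}. In the same way $\sigma_l^-\,ds=T_l^-(\vartheta)\,d\vartheta$.

After division by $(\rho^{-1}d\theta/ds)^{k+1}$, the symbols of order $k$ are nonzero constant multiples of distinct members of the list
\[
T_j(\theta),\hspace{1.5cm}\vartheta'(\theta)^2\,T_j(\theta)\,T_l^-(\vartheta(\theta)).
\]
Those with $|j|,|l|\leq d$ are independent whenever the functions \eqref{trig} are. Lemma \ref{lemtrig} and Proposition \ref{propsymbol} now give the generic independence.

Real differentials which are independent over $\R$ are independent over $\C$, so I follows from Proposition \ref{propideal}. Statement II follows from Lemma \ref{lemind}, since the graph of a function has no interior point.
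\end{proof}

\appendix
\section{The example of balls}

We take the Laplacian in $\R^n$ and $Z=\{0\}$. The sources are given by $\langle\mu_0,h\rangle=h(0)$ and $\langle\mu_i,h\rangle=(\pa h/\pa x_i)(0)$ for $1\leq i\leq n$. Let $\omega$ be the area of the unit sphere. For the ball of radius $R$ centered at the origin, the Poisson kernel and the Green function give
\[
\sigma_0=\frac{1}{\omega R^{n-1}},\hspace{1cm}\sigma_i=\frac{nx_i}{\omega R^{n+1}},\hspace{1cm}\F_{ii}=-\frac{1}{\omega R^n},\hspace{1cm}1\leq i\leq n.
\]
Hence $\sum_{i\geq 1}\sigma_i^2=n^2R^{-2}\sigma_0^2$, and \eqref{hadamard} shows that
\[
\sum_{i=1}^nd\F_{ii}=\frac{n^2}{R^2}\,d\F_{00}
\]
at the ball. So the open dense set in Theorem \ref{thmain} cannot be replaced by the whole space of domains.

For a general domain, let $r$ be the radius of the centered ball which has the same value of $\F_{00}$. The computation above says that the equation
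\[
\sum_{i=1}^n\F_{ii}=-\frac{n}{\omega r^n}
\]
holds at each centered ball, together with its first variation. For $n=2$ we have $r=e^{2\pi\F_{00}}$, and the equation becomes
\[
\F_{11}+\F_{22}=-\frac{1}{\pi}e^{-4\pi\F_{00}}.
\]
This is the dispersionless Toda equation in real times, and it holds for every Jordan domain. For $n\geq 3$, Theorem \ref{thmain} shows that the equation holds on no nonempty open set of domains, and that no correction by finitely many other derivatives of $\F$ can restore it.

\end{document}
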